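# Rapid mixing for Bayesian learning of high-dimensional DAG models without strong faithfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial mixing time bounds for Bayesian structure learning have so far required conditions, such as the strong beta-min condition, that force the posterior onto a single equivalence class. We prove that the posterior of Zhou and Chang can be sampled in polynomial time without any such condition. The true graph may be any DAG of bounded degree and bounded depth, or any bounded-degree graph oriented by a random ordering. Its edge weights are independent, with bounded densities and first moments. Given $n\ge C\log p$ observations of $p$ variables, a block Gibbs sampler mixes rapidly on a computable set of posterior probability $1-O(p^{-3})$, and the posterior mode can be found exactly in polynomial time. These conclusions hold with high probability, including in cases where no equivalence class has posterior probability above $\exp(-cp/\log p)$. The proof shows that near-violations of faithfulness do not percolate and that posterior uncertainty stays close to them.

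*Keywords:* block Gibbs sampler; Markov equivalence; percolation; rapid mixing; smoothed analysis; strong faithfulness.

## 1 Introduction

### 1.1 Structure learning with a diffuse posterior

Suppose we observe $n$ independent samples from a Gaussian model on a sparse directed acyclic graph (DAG) with $p$ nodes. Bayesian structure learning summarizes the data by a posterior distribution on Markov equivalence classes. Its advantage over point estimation is greatest when the data leave many edges and orientations undecided. We ask whether the posterior is tractable in that situation.

Zhou and Chang [24] obtained the first polynomial mixing time bound for structure learning. They assume that, for each of the $p!$ orderings, the minimal independence map of the true distribution is sparse and has no small nonzero coefficient. The second requirement is the strong beta-min condition, a relative of strong faithfulness. Under their assumptions the posterior concentrates on the true class. They regard the strong beta-min condition as restrictive and leave the general case open [24, Supplement I]. The sparsity requirement is restrictive as well.

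**Example 1.** Let the true DAG be the zigzag $1\to2\leftarrow3\to4\leftarrow\cdots$. If the even nodes are listed first, in increasing order, they form a clique in the minimal independence map. The sparsity requirement therefore fails, whatever the weights. If the weights are uniform on $[-1,1]$, about $p/\sqrt n$ of the edges are also too weak to detect. Our results cover this example.

### 1.2 Existing algorithms and guarantees

Finding a highest-scoring DAG is NP-hard [3], and general exact algorithms for optimization and sampling take exponential time [16, 20]. Optimization is tractable when the graph of candidate edges has bounded treewidth [13], which excludes lattices and expanders. Effective samplers update several parent sets jointly [4, 12], but they come without mixing time bounds.

The classical high-dimensional guarantees for the PC algorithm, greedy equivalence search and $\ell_0$-penalized likelihood use strong faithfulness or a beta-min condition over all orderings [6, 11, 22]. Uhler et al. [21] showed that random edge weights often violate strong faithfulness.

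For a single sparse regression, Yang et al. [23] proved rapid mixing when the posterior concentrates, and Kumar et al. [8] gave samplers that do not need concentration. Structure learning couples $p$ regressions through acyclicity. To our knowledge, no polynomial-time guarantee has been published for its posterior in the diffuse regime.

### 1.3 Overview of the paper

The main result is Theorem 4. It gives a polynomial-time sampler for the posterior of [24] from $O(\log p)$ observations, when the true graph has bounded degree and satisfies a geometric condition. We assume nothing about other orderings, the smallest edge weight, or the eigenvalues of the covariance matrix. Instead the weights are random, as in smoothed analysis [17]. The graph may contain many short cycles, so both weak edges and path cancellations occur.

Section 2 proves a general mixing time bound that does not require unimodality. Section 3 constructs the sampler. It first removes nodes that can be certified as sinks from local statistics, which leaves a *core*. Section 4 shows that the core has components of logarithmic size and that the posterior is localized near them. Section 5 gives the results on mixing, on the posterior mode and on non-concentration. Proofs are in the supplement.

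Several ingredients are borrowed. The swapping argument in Section 2 adapts the complementary encoding of Jerrum and Sinclair [5]. Recursive removal of variables by independence tests is due to Mokhtarian et al. [10], and imsets are due to Studený [19]. Reduction to components of logarithmic size goes back to Beck [1]. The new steps are Lemmas 2 and 5, which make removal valid for a finite-sample posterior even where the tests disagree with the true graph.

## 2 A mixing time bound for block samplers

### 2.1 A general setup

Consider a graph on $V=\{1,\dots,p\}$. Let $\mathcal N(v)$ consist of $v$ and its neighbors, and put $\mathcal N(Z)=\bigcup_{v\in Z}\mathcal N(v)$. Two sets $R,Z$ *touch* if $R\cap\mathcal N(Z)\neq\emptyset$.

We are given a set $A_0\subseteq V$ and finitely many *pieces*, each with a nonempty connected support and a positive weight. A *configuration* $\xi$ is a collection of pieces whose supports are pairwise non-touching and have union $A(\xi)\supseteq A_0$. Let $\mu(\xi)$ be proportional to the product of the weights of its pieces.

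A set $Z$ is *free* in $\xi$ if every piece of $\xi$ either lies inside $Z$ or does not touch $Z$. Conditionally on $Z$ being free, the pieces inside $Z$ are independent of the others. Denote their law by $\mu_Z$.

Given a family $\mathcal B$ of *blocks*, the *block Gibbs sampler* chooses $Z\in\mathcal B$ uniformly. If $Z$ is free, it redraws the pieces inside $Z$ from $\mu_Z$. Otherwise it does nothing.

### 2.2 A swapping bound

**Condition 1.** For any two configurations $\xi,\xi'$, every component of $A(\xi)\cup A(\xi')$ belongs to $\mathcal B$.

**Theorem 1.** *Under Condition 1, the block Gibbs sampler is reversible with respect to $\mu$ and has spectral gap at least $1/(p|\mathcal B|)$. From any initial state, it is within total variation distance $\varepsilon$ of $\mu$ after $p|\mathcal B|\log\{1/(\varepsilon\mu_{\min})\}$ iterations, where $\mu_{\min}=\min_\xi\mu(\xi)$.*

*Proof.* See Supplement A.

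**Remark 1.** Condition 1 does not involve the weights. Unlike the unimodality condition of [24], it does not force $\mu$ to concentrate.

## 3 The peeled Gibbs sampler and its state space

### 3.1 Notation and terminology

DAGs may be defined on subsets of $V$. We write $G[A]$ for an induced subgraph, $G-y$ for $G$ with node $y$ deleted, and $G\sim G'$ for Markov equivalence. Braces around singletons are omitted. A node counts as its own ancestor and descendant, and a set is *ancestral* if it contains all its ancestors. An *ordered DAG* is a DAG with a chosen topological order $\prec$. The DAG $G^{y,P}$ is obtained from $G-y$ by adding $y$ as a sink with parent set $P$.

We write $i\perp_G j\mid S$ for d-separation and use three standard facts.

- D-separation fails exactly when some walk from $i$ to $j$ is *open*, meaning that all its colliders and none of its non-colliders lie in $S$ [7].
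- D-separation satisfies decomposition, weak union, contraction and composition [14].
- Equivalent DAGs are joined by covered edge reversals [2]. They therefore have the same skeleton and the same maximum in-degree.

### 3.2 Search space and posterior distribution

Let $X$ be the $n\times p$ data matrix, and let $\mathrm{RSS}_j(S)$ be the residual sum of squares from regressing column $j$ on the columns in $S$. Put
$$
\ell_j(S)=-\tfrac N2\log \mathrm{RSS}_j(S),\qquad \ell(G)=\sum_j\ell_j(\mathrm{Pa}_j(G)),\qquad \psi(G)=\ell(G)-\lambda|G|,
$$
where the sum runs over the nodes of $G$ and $|G|$ is the number of edges. Our target is
$$
\pi_n(\mathcal E)\propto e^{\psi(\mathcal E)}
$$
on the equivalence classes of DAGs on $V$ with maximum in-degree at most $K$. This is the posterior of [24] with $d_{\rm in}=K$ and $d_{\rm out}=p$. In their notation, $N=\alpha n+\kappa$ and $\lambda=\log(c_1p^{c_2}\sqrt{1+\alpha/\gamma})$.

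With $\hat\rho$ denoting a sample partial correlation, define
$$
J(i,j\mid S)=\ell_j(S\cup i)-\ell_j(S)=-\tfrac N2\log(1-\hat\rho_{ij\mid S}^2).
$$
This statistic is nonnegative and symmetric in $i,j$.

Let $\mathbf e_S$ be unit vectors indexed by nonempty sets, and put $\mathbf e_\emptyset=0$. The *imset* of $G$ is
$$
\mathbf u(G)=\sum_j(\mathbf e_{\mathrm{Pa}_j\cup j}-\mathbf e_{\mathrm{Pa}_j}).
$$
Two DAGs on the same nodes are equivalent if and only if their imsets agree [19, Corollary 7.1]. The score is linear in the imset:
$$
\psi(G)=\langle\phi,\mathbf u(G)\rangle,\qquad \phi(S)=-\tfrac N2\log\det(X_S^\top X_S)-\lambda\tbinom{|S|}2. \tag{1}
$$

**Lemma 1.** *For an ordered DAG $G$, a node $y$ and a set $P$ of other nodes, the following are equivalent.*

*(a) On sets containing $y$, the vector $\mathbf u(G)$ agrees with $\mathbf e_{P\cup y}$.*

*(b) $P$ is the set of nodes adjacent to $y$, and every child $c$ of $y$ has parent set $y\cup\{x\in P:x\prec c\}$.*

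*(c) $G\sim G^{y,P}$.*

*Proof.* See Supplement B.1.

### 3.3 Screening and peeling

The algorithm has tuning parameters $m,\Lambda,\theta,L$, chosen in Section 4.1, with $\Lambda\ge(K+1)\lambda$. Put $\zeta=\lambda/(4m^2)$.

The *screening graph* $\Gamma$ joins $i$ and $j$ if $J(i,j\mid S)\ge\lambda/2$ for some $S$ with $|S|\le K$. A *$\Gamma$-DAG* is a DAG of maximum in-degree at most $K$ whose edges lie in $\Gamma$. Let $\mathcal N(v)$ be the ball of radius two around $v$ in $\Gamma$. From now on, "neighbor", "connected" and "component" refer to $\mathcal N$ unless stated otherwise.

The data *match* a DAG $H$ on a set $U$ if, for all distinct $i,j\in U$ and all $S\subseteq U\setminus\{i,j\}$,
$$
J(i,j\mid S)\le\zeta\ \text{ when } i\perp_H j\mid S,\qquad J(i,j\mid S)\ge\Lambda\ \text{ otherwise.}
$$

**Definition 1.** Let $y\in U$. A *certificate* for $(y,U)$ is a DAG $H$ on at most $m$ nodes, consisting of $U$ and possibly some auxiliary nodes, with two properties. The data match $H$ on $U$, and $y$ is a sink of $H$ with at most $K$ parents, all in $U$.

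As $m$ will be constant, exhaustive search for a certificate takes constant time.

**Algorithm 1 (peeling).**

1. Color the nodes with $|\mathcal N(v)|\le m$ greedily, using $m$ colors, so that distinct neighbors have different colors. Set $A=V$.
2. Make $m$ sweeps through the colors. At each of these $m^2$ stages, remove from $A$ every node $y$ of the current color for which $(y,\mathcal N(y)\cap A)$ has a certificate.
3. For each removed node $y$, record the stage $\tau(y)$ and its parent set $P_y$ in the certificate.

The remaining set is the *core* $A_0$, on which we put $\tau=\infty$. A peeled node $y$ was certified on the set
$$
U_y=\{x\in\mathcal N(y):\tau(x)\ge\tau(y)\},
$$
and the edges from $P_y$ to $y$ lie in $\Gamma$.

A certificate need not describe the true graph. The next lemma shows that it constrains the score regardless. Call a node $j$ of an ordered DAG a *violator* if $J(i,j\mid\mathrm{Pa}_j)\ge\Lambda$ for some non-parent $i\prec j$, and call such an $i$ a *witness*.

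**Lemma 2.** *Let $y$ be a peeled node. Let $G$ be an ordered DAG of maximum in-degree at most $K$ on a set $A$ with $\mathcal N(y)\cap A=U_y$. Suppose that all edges into $y$ and into its children lie in $\Gamma$, and that none of these nodes is a violator. Put $G'=G^{y,P_y}$.*

*(i) We have $\ell(G')\ge\ell(G)-\lambda/4$, and no child of $y$ becomes a violator in $G-y$.*

*(ii) Either $G'\sim G$, or $\psi(G'')\ge\psi(G)+\lambda/2$ for some $G''$ obtained from $G'$ by deleting at most one edge into a former child of $y$.*

*Proof.* See Supplement B.2.

### 3.4 Active sets and the sampler

When $n$ is of order $\log p$, we cannot exclude violators near large components of the core. The sampler must therefore be able to undo some of the peeling.

A set $Z$ is *closed* if $x\in Z$, $x'\in\mathcal N(x)$ and $\tau(x')\ge\tau(x)$ imply $x'\in Z$. Unions, intersections and components of closed sets are closed. For closed $Z$, let $\mathcal C(Z)$ be the set of equivalence classes of $\Gamma$-DAGs on $Z$. For $\mathcal E\in\mathcal C(Z)$, put
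$$
\bar{\mathbf u}(\mathcal E)=\mathbf u(\mathcal E)-\sum_{y\in Z\setminus A_0}(\mathbf e_{P_y\cup y}-\mathbf e_{P_y}).
$$
The *active set* $A(\mathcal E)$ is the smallest closed set that contains $Z\cap A_0$ and every set on which $\bar{\mathbf u}(\mathcal E)$ is nonzero.

A *piece* is a pair $(R,\mathcal F)$ in which $R$ is nonempty, connected and closed, $\mathcal F\in\mathcal C(R)$, and $A(\mathcal F)=R$. Its support is $R$ and its weight is $\exp\langle\phi,\bar{\mathbf u}(\mathcal F)\rangle$.

**Lemma 3.** *For closed $Z$, the classes in $\mathcal C(Z)$ correspond bijectively to collections of pairwise non-touching pieces inside $Z$ that cover $Z\cap A_0$. The supports are the components of the active set, and $e^\psi$ is proportional to the product of the weights.*

*Proof.* See Supplement B.3.

Call a piece *anchored* if $|R\setminus A_0|\le\theta|\mathcal N(R)|$. Let $\Omega(Z)\subseteq\mathcal C(Z)$ consist of the classes all of whose pieces are anchored, and put $\Omega=\Omega(V)$.

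**Definition 2.** The *peeled Gibbs sampler* is the block Gibbs sampler for the anchored pieces, with $\mathcal B$ the family of nonempty connected closed sets of size at most $L$.

Its state space is $\Omega$, and its stationary distribution is $\mu=\pi_n(\cdot\mid\Omega)$. One initial state gives each core node no parents and each peeled node $y$ the parents $P_y$.

## 4 High-dimensional analysis of the posterior

### 4.1 High-dimensional setup

Given the edge weights, the rows of $X$ are independent draws from the model
$$
\mathsf X_j=\sum_{i\in\mathrm{Pa}_j(G^*)}\beta_{ij}\mathsf X_i+\mathsf e_j,
$$
with independent errors $\mathsf e_j\sim \mathrm N(0,\omega_j)$.

Let $T$ be the graph that joins two nodes when they have a common ancestor in $G^*$. Write $B_r(Z)$ for the set of nodes within $T$-distance $r$ of $Z$. A set is *$r$-connected* if it is connected when nodes at $T$-distance at most $r$ are joined.

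Fix an integer $K\ge1$ and constants $b,c_\lambda\ge1$ and $\alpha,\eta\in(0,1]$. Put $g=\eta\log p$.

**(A1)** $G^*$ has in-degrees at most $K$, and $|B_1(Z)|\le b(|Z|+g)$ for every 1-connected set $Z$.

**(A2)** The weights $\beta_{ij}$ are independent, have densities bounded by $b$, and satisfy $\mathbb E|\beta_{ij}|\le b$. The variances $\omega_j$ are fixed numbers in $[1/b,b]$.

**(A3)** $\alpha n\le N\le2n$ and $(2K+8)\max\{1,N/n\}\log p\le\lambda\le c_\lambda\log p$.

**(A4)** $n\ge C_*d\log p$, where $d\ge1$ bounds the out-degrees of $G^*$ and $C_*$ is sufficiently large in terms of $K,b,c_\lambda,\alpha,\eta$.

Assumption (A3) follows from Assumption (A3) of [24] when $c_2$ is bounded. Assumption (A2) allows arbitrary bounded weights perturbed by independent uniform noise of fixed width. Assumption (A1) limits how many nodes are marginally dependent on a given node, on average over large sets. It holds for the following families.

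**Proposition 1.** *The inequality in (A1) holds, for some constant $b$, for every sub-DAG of each of the following.*

*(i) A DAG of bounded degree whose directed paths have bounded length. Here $\eta$ is arbitrary and $b$ does not depend on it.*

*(ii) A fixed graph of bounded degree, oriented by a uniformly random ordering.*

*(iii) An Erdős–Rényi graph of bounded expected degree, oriented by an independent uniformly random ordering.*

*In (ii) and (iii), $\eta=1$ and the statement holds with probability at least $1-3/p$.*

*Proof.* See Supplement C.1.

We set $r_0=2K+2$, $r_1=5r_0+8$ and $\bar b=r_1(b+1)^{r_1}$, and tune the algorithm by
$$
m=\lceil4\bar b\rceil,\qquad \theta=\frac1{8m\bar b^2},\qquad L=(4\bar b+1)g,\qquad \Lambda=\frac{\rho^2N}2. \tag{2}
$$
The constant $\rho=\rho(K,b,\eta)>0$ is chosen in Supplement C.3.

All remaining results assume (A1)–(A4), the tuning (2), and that $p$ is sufficiently large. Probabilities refer to the weights and the data. The letter $C$ denotes constants depending only on $K,b,c_\lambda,\alpha,\eta$.

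### 4.2 The core does not percolate

**Lemma 4.** *With probability at least $1-6/p$, the following hold.*

*(i) $J(i,j\mid S)<\lambda/2$ whenever $|S|\le K$ and $i\perp_{G^*}j\mid S$. Moreover, $\mathcal N(v)\subseteq B_{r_0}(v)$ for every $v$.*

*(ii) $\mathrm{RSS}_j(S)/\{n\operatorname{Var}(\mathsf X_j\mid\mathsf X_S)\}\in[1/2,2]$ whenever $|S|\le K+1$.*

*(iii) If a DAG $G$ on $V$ has in-degrees at most $K+1$ and differs from $G^*$ in $k$ parent sets, then $\ell(G)\le\ell(G^*)+Ck\log p$.*

*Proof.* See Supplement C.2.

**Theorem 2.** *With probability at least $1-7/p$, the conclusions of Lemma 4 hold and every connected set $Z$ satisfies*
$$
|Z|\le2\bar b\,(|Z\setminus A_0|+g).
$$

*Proof.* See Supplement C.3.

The core may contain a positive fraction of the nodes, but its components have size $O(\log p)$.

### 4.3 Localization of the posterior

Let $G^\flat$ be $G^*$ with its edges outside $\Gamma$ deleted. A closed set need not be ancestral in $G^*$, since some failures of faithfulness are undetectable. Even so, $G^\flat$ fits every closed set nearly as well as any sparse DAG does.

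**Lemma 5.** *On the event of Lemma 4, every DAG $G$ of maximum in-degree at most $K+1$ on a closed set $R$ satisfies*
$$
\ell(G)\le\ell(G^\flat[R])+Cd\,|\mathcal N(R)|\log p.
$$

*Proof.* See Supplement C.4.

**Theorem 3.** *On the event of Lemma 4, for every closed $Z$, the set $\Omega(Z)$ contains all maximizers of $\psi$ on $\mathcal C(Z)$ and carries at least a fraction $1-3p^{-3}$ of $\sum_{\mathcal C(Z)}e^\psi$. Furthermore, $\Omega$ contains every mode of $\pi_n$, and $\pi_n(\Omega)\ge1-4p^{-3}$.*

*Proof.* See Supplement C.5.

## 5 Mixing time results for structure learning

### 5.1 Rapid mixing of the peeled Gibbs sampler

Running times count operations on real numbers.

**Theorem 4.** *There is a constant $C_0=C_0(K,b)$ such that the following hold with probability at least $1-8/p$.*

*(i) From every initial state in $\Omega$, and for every $\varepsilon\in(0,1)$, the peeled Gibbs sampler is within total variation distance $\varepsilon+4p^{-3}$ of $\pi_n$ after*
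$$
p^{2+C_0\eta}\{Cnp\log p+\log(1/\varepsilon)\}
$$
*iterations.*

*(ii) Setting up the sampler takes $O(np^2+p^{K+2}+p^{2+C_0\eta})$ operations. Each iteration takes $O(p^{1+C_0\eta})$ operations in expectation.*

*Proof.* See Supplement D.1.

**Remark 2.** In families (i) and (ii) of Proposition 1, $n\ge C\log p$ suffices. This is the order at which an edge of constant partial correlation first overcomes its penalty $\lambda$. In family (i), $\eta$ is arbitrary, so the mixing time is $O(np^{3+\delta})$ for any fixed $\delta>0$. In family (iii), with each node keeping at most $K$ parents, $d=O(\log p)$ and $n\ge C\log^2p$ suffices.

**Remark 3.** The theorem also holds under an out-degree constraint $d_{\rm out}\ge\bar b(1+g)$, as used in [24]. This number bounds the degrees of $\Gamma$, so the constrained space contains $\Omega$.

### 5.2 Exact computation of the posterior mode

**Corollary 1.** *On the event of Theorem 4, a global maximizer of $\psi$ among all DAGs on $V$ of maximum in-degree at most $K$ can be computed in $O(np^2+p^{K+2}+p^{3+C_0\eta})$ operations.*

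*Proof.* See Supplement D.2.

Thus the $\ell_0$-penalized Gaussian likelihood problem with this penalty is solved exactly, whether or not its solution is the true class.

### 5.3 The posterior need not concentrate

**Proposition 2.** *Fix $a>0$. Suppose that $G^*$ has at least $ap$ isolated edges whose weights have density at least $a$ on $[0,a]$. If $n\le p$ and $C_*$ is also large in terms of $a$, then there is a constant $a'>0$ such that, with probability tending to one,*
$$
\max_{\mathcal E}\pi_n(\mathcal E)\le\exp\bigl(-a'p/\sqrt{n\log p}\bigr).
$$

*Proof.* See Supplement D.3.

The rest of $G^*$ is arbitrary subject to (A1). Sparse Erdős–Rényi graphs, for example, have linearly many isolated edges.

## 6 Discussion

Theorem 4 shows that posterior sampling can be tractable when exact recovery is impossible. It does not formally contain the theorem of [24], which allows fixed weights and slowly growing in-degrees and concerns a simpler chain. Our sampler relies on data-dependent preprocessing, and its constants are far too large for practical use.

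Two restrictions remain. Assumption (A1) excludes directed paths much longer than $\log p$, along which acyclicity can couple distant ambiguous edges. Assumption (A3) keeps the heavy edge penalty of [24]. With a penalty close to $\log p$, the posterior includes edges between unrelated nodes, and a sparse screening graph no longer captures it. We do not know whether either restriction can be removed.

# Supplementary material

## A Proof of Theorem 1

The update at a block $Z$ is a conditional expectation, and hence an orthogonal projection in $L^2(\mu)$. The sampler is an average of these projections, so it is reversible with nonnegative spectrum.

Write $\xi[Z\leftarrow\xi']$ for $\xi$ with its pieces inside $Z$ replaced by those of $\xi'$. The Dirichlet form is $\mathcal D=|\mathcal B|^{-1}\sum_Z\mathcal D_Z$, where
$$
2\mathcal D_Z(f)=\mathbb E\bigl[\mathbf 1\{Z\text{ free in }\xi\}\{f(\xi)-f(\xi[Z\leftarrow\chi])\}^2\bigr]
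$$
for independent $\xi\sim\mu$ and $\chi\sim\mu_Z$.

Draw $\xi,\xi'$ independently from $\mu$. Order the components of $A(\xi)\cup A(\xi')$ by their smallest elements. Each is a block that is free in both configurations. Transform $\xi$ into $\xi'$ one component at a time, which takes at most $p$ steps.

Let $E_Z$ be the event that $Z$ is one of the components. On $E_Z$, obtain $(\tilde\xi,\tilde\xi')$ by exchanging the pieces of $\xi$ and $\xi'$ in all components preceding $Z$. By Cauchy–Schwarz,
$$
2\operatorname{Var}_\mu f\le p\sum_{Z\in\mathcal B}\mathbb E\bigl[\mathbf 1_{E_Z}\{f(\tilde\xi)-f(\tilde\xi[Z\leftarrow\tilde\xi'])\}^2\bigr].
$$
The exchange is an involution of $E_Z$ that preserves $\mu\otimes\mu$, so the tildes can be dropped. Now enlarge $E_Z$ to the event that $Z$ is free in both configurations. Given that $Z$ is free in $\xi'$, the pieces of $\xi'$ inside $Z$ have law $\mu_Z$. Each summand is therefore at most $2\mathcal D_Z(f)$, and $\operatorname{Var}_\mu f\le p|\mathcal B|\mathcal D(f)$.

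The total variation distance after $t$ steps is at most $\mu_{\min}^{-1}e^{-t\,\mathrm{Gap}}$, which gives the last claim. ∎

## B Proofs for Section 3

### B.1 Proof of Lemma 1

Clearly (c) implies (a). Let $c_1\prec\dots\prec c_k$ be the children of $y$. Put $F_0=\mathrm{Pa}_y\cup y$ and $F_i=\mathrm{Pa}_{c_i}\cup c_i$. These sets are distinct, and the part of $\mathbf u(G)$ on sets containing $y$ is
$$
\sum_{i=0}^k\mathbf e_{F_i}-\sum_{i=1}^k\mathbf e_{\mathrm{Pa}_{c_i}}.
$$
Under (a) this vector is nonnegative, so the sets $\mathrm{Pa}_{c_i}$ are distinct members of $F_0,\dots,F_k$. Since all of $\mathrm{Pa}_{c_i}$ precedes $c_i$, it is one of $F_0,\dots,F_{i-1}$. By induction $\mathrm{Pa}_{c_i}=F_{i-1}$, and then $F_k=P\cup y$. This is (b).

Under (b), the contributions of $y,c_1,\dots,c_k$ to the imset telescope to $\mathbf e_{P\cup y}-\mathbf e_{\mathrm{Pa}_y(G)}$, both in $G$ and in $G^{y,P}$. This gives (c). ∎

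### B.2 Proof of Lemma 2

Let $H$ be the certificate of $y$. Write $U=U_y$, $P=P_y$ and $S_j=\mathrm{Pa}_j(G)$, and let $\mathrm{Ch}$ be the set of children of $y$ in $G$. By the assumption on $\Gamma$, the nodes in $y\cup\mathrm{Ch}$ and all their parents lie in $U$. For $w\in U$, put $Q_w=\{x\in U\setminus y:x\prec w\}$.

The nodes $j\in y\cup\mathrm{Ch}$ are not violators and the data match $H$. By composition,
$$
j\perp_H Q_j\setminus S_j\mid S_j\qquad(j\in y\cup\mathrm{Ch}). \tag{3}
$$
Let $c\in\mathrm{Ch}$. A walk from $c$ to $Q_c\setminus S_c$ that is open given $S_c\setminus y$ cannot visit the sink $y$, so it is also open given $S_c$. Hence
$$
c\perp_H Q_c\setminus S_c\mid S_c\setminus y. \tag{4}
$$

*Part (i).* A witness for $c$ in $G-y$ would be joined to $c$ in $\Gamma$ and would therefore lie in $U$. This contradicts (4).

For the likelihood bound, add regressors one at a time. The relation $y\perp_H U\setminus(P\cup y)\mid P$ and (4) give, respectively,
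$$
\ell_y(P)\ge\ell_y(U\setminus y)-m\zeta\ge\ell_y(S_y)+\sum_{w\in U,\ w\succ y}J(y,w\mid Q_w)-m\zeta,
$$
$$
\ell_c(S_c\setminus y)\ge\ell_c(Q_c)-m\zeta\ge\ell_c(S_c)-J(y,c\mid Q_c)-m\zeta.
$$
When these are summed, the terms $J(y,c\mid Q_c)$ cancel. Since $m^2\zeta=\lambda/4$,
$$
\ell(G')-\ell(G)\ge\sum_{w\in U\setminus\mathrm{Ch},\ w\succ y}J(y,w\mid Q_w)-\lambda/4. \tag{5}
$$

*Part (ii).* Note that $|G|-|G'|=|S_y|+|\mathrm{Ch}|-|P|\ge-K$. If some term of the sum in (5) is at least $\Lambda$, then $G''=G'$ works. We may therefore assume that
$$
y\perp_H w\mid Q_w\qquad(w\in U\setminus\mathrm{Ch},\ w\succ y). \tag{6}
$$
A member of $P$ is never d-separated from $y$ in $H$. Thus (3) and (6) imply $P\subseteq S_y\cup\mathrm{Ch}$. If the inclusion is strict, $G'$ has fewer edges than $G$, and again $G''=G'$ works.

Suppose that $P=S_y\cup\mathrm{Ch}$. We show by induction along $\prec$ that
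$$
y\perp_H Q_w\setminus P\mid Q_w\cap P\qquad(w\in U,\ w\succeq y).
$$
The first case is (3). Passing a non-child preserves the statement, by (6) and contraction. At a child $c$, any walk from $Q_c\setminus P$ to $c$ that is open given $Q_c\cap P$ extends along the edge $c\to y$ of $H$ to an open walk to $y$. The induction hypothesis therefore gives
$$
c\perp_H Q_c\setminus P\mid Q_c\cap P. \tag{7}
$$
Composition and weak union now yield $y\perp_H Q_c\setminus P\mid(Q_c\cap P)\cup c$, which completes the induction.

For every child $c$ we have $Q_c\cap P\subseteq S_c$. Otherwise a path $x\to y\leftarrow c$ in $H$ would contradict (3). If $S_c=y\cup(Q_c\cap P)$ for all children, then $G'\sim G$ by Lemma 1.

In the remaining case, some child $c$ has a parent $w\notin P\cup y$. By (7), $c\perp_H w\mid S_c\setminus\{y,w\}$. Deleting $w\to c$ from $G'$ gains at least $\lambda-\zeta$. The total gain is at least $\lambda-\zeta-\lambda/4\ge\lambda/2$. ∎

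### B.3 Proof of Lemma 3

Let $A$ be closed with $Z\cap A_0\subseteq A\subseteq Z$. A $\Gamma$-DAG on $A$ *extends* to $Z$ by giving each $y\in Z\setminus A$ the parents $P_y$. The extension is acyclic because members of $P_y$ have larger $\tau$ than $y$. It has the same $\bar{\mathbf u}$ and the same active set.

Call a peeled node $y\in A$ *exposed* in $A$ if no neighbor of $y$ in $A$ has smaller $\tau$. In that case $\mathcal N(y)\cap A=U_y$, the set $A\setminus y$ is closed, and $y\notin P_x$ for every peeled $x\in A$.

Let $G$ be a $\Gamma$-DAG on $A$ whose active set is smaller than $A$. Choose an inactive $y\in A$ with minimal $\tau$. A neighbor in $A$ with smaller $\tau$ would be active and would force $y$ to be active, so $y$ is exposed. As $\bar{\mathbf u}(G)$ vanishes on sets containing $y$, condition (a) of Lemma 1 holds with $P=P_y$. Thus $G$ is equivalent to the extension of $G-y$.

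By repetition, every $\mathcal E\in\mathcal C(Z)$ contains the extension of a $\Gamma$-DAG on $A(\mathcal E)$. This DAG has no edges between components of $A(\mathcal E)$. Its vector $\bar{\mathbf u}$ is the sum of those of its restrictions to the components, and its active set is the union of theirs. Each restriction therefore defines a piece.

Conversely, take a collection of pieces as in the statement, form the disjoint union of representatives, and extend it to $Z$. The supports are recovered as the components of the active set. The class on each support is recovered by restricting $\bar{\mathbf u}$. This proves the bijection, and the product formula follows from (1). ∎

## C Proofs for Section 4

Rescaling columns changes neither $J$ nor $\pi_n$. We therefore assume $\omega_j=1$, at the cost of replacing $b$ by $b^2$ in the bounds on the weights. By (A4), $\Lambda/(d\log p)$ exceeds any prescribed constant. In particular, $\Lambda\ge(K+1)\lambda$.

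### C.1 Proof of Proposition 1

Deleting edges of a DAG only deletes edges of $T$, so the inequality passes to sub-DAGs. In (i), $|B_1(v)|$ is bounded, which proves the claim.

For (ii) and (iii) we discretize the ordering, as in [15]. In this proof, connectivity and neighbors refer to the skeleton.

First, for a constant $a_1$, every connected set $W$ together with its neighbors has at most $a_1(|W|+\log p)$ nodes. This is immediate in (ii). In (iii), let the edge probability be at most $\Delta/p$, with $\Delta\ge1$. The expected number of subtrees with $k$ edges is at most $p(e\Delta)^k$, by Cayley's formula. The number $Y$ of edges leaving a fixed set of size $w$ is independent of its internal edges, and $\mathbb Ee^Y\le e^{2\Delta w}$. By Markov's inequality and a union bound, with probability at least $1-1/p$ every connected set has
$$
Y\le\{2\Delta+\log(e\Delta)+1\}w+2\log p.
$$

Next, generate the ordering from independent uniform times $t_v\in(0,1]$. For an integer $q$, call an edge $vw$ *level* if $\lceil qt_v\rceil=\lceil qt_w\rceil$. The edges of a fixed tree are level independently, each with probability $1/q$.

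In both models, the expected number of subtrees with $k$ edges is at most $pa_2^k$ for a constant $a_2$. Choose $q$ with $2a_2q^{-1/2}\le e^{-2}$. The probability that some subtree with $k\ge\log p$ edges has at least half of them level is at most $p\sum_{k\ge\log p}e^{-2k}\le2/p$. Outside this event, every connected subgraph with $f$ non-level edges has at most $2f+\log p+1$ nodes.

A directed path has fewer than $q$ non-level edges. A 1-connected set $Z$ therefore lies in a connected subgraph with at most $2q|Z|$ non-level edges. Let $W_0$ be its node set, so that $|W_0|\le4q|Z|+\log p+1$.

Obtain $W_{i+1}$ from $W_i$ by adding its neighbors and then all nodes reachable along level edges. It has a spanning tree with at most $a_1(|W_i|+\log p)$ non-level edges. Hence $|W_{i+1}|=O(|W_i|+\log p)$. Since $B_1(Z)\subseteq W_{2q}$, the claim follows. ∎

### C.2 Proof of Lemma 4

Condition on the weights.

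*Part (i).* Under d-separation, $1-\hat\rho_{ij\mid S}^2$ has the $\mathrm{Beta}(h,1/2)$ law with $h=(n-|S|-1)/2$. This law stochastically dominates $\mathrm{Beta}(h,1)$, so
$$
\mathbb P\{J(i,j\mid S)\ge t\}\le\exp\{-t(n-|S|-1)/N\}. \tag{8}
$$
For $t=\lambda/2$ and $|S|\le K$, this is at most $p^{-K-3}$. There are at most $p^{K+2}$ triples, so the first assertion fails with probability at most $1/p$.

Split an open walk at its colliders. The endpoints of each segment have a common ancestor. Two nodes that are d-connected given $S$ are thus joined in $T[S\cup\{i,j\}]$. Every edge of $\Gamma$ therefore spans $T$-distance at most $K+1$.

*Part (ii).* Let $q_{j,S}$ be the true conditional density of column $j$ given the columns in $S$, evaluated at the data. Let $\hat q_{j,S}$ be the maximized regression likelihood. Put $Q=\mathrm{RSS}_j(S)/\operatorname{Var}(\mathsf X_j\mid\mathsf X_S)$. Then $Q\sim\chi^2_{n-|S|}$, and for some $Q'\sim\chi^2_{|S|}$,
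$$
2\log(\hat q_{j,S}/q_{j,S})=Q'+Q-n-n\log(Q/n).
$$
Each of the events $\chi_k^2>k+2\sqrt{kx}+2x$ and $\chi_k^2<k-2\sqrt{kx}$ has probability at most $e^{-x}$ [9, Lemma 1]. Take $x=(K+3)\log p$. With probability at least $1-3/p$, all pairs $(j,S)$ with $|S|\le K+1$ satisfy $Q'\le C\log p$ and $|Q-n|\le C\sqrt{n\log p}$. This gives (ii). Since $z-1-\log z\le(z-1)^2$ for $z\ge1/2$, it also gives
$$
0\le\log(\hat q_{j,S}/q_{j,S})\le C\log p. \tag{9}
$$

*Part (iii).* For a DAG $G$, the product $\prod_jq_{j,\mathrm{Pa}_j(G)}$ is a probability density. Its ratio to the true density has mean one, so it exceeds $p^{(K+3)k}$ with probability at most $p^{-(K+3)k}$. At most $p^{(K+2)k}$ of the DAGs in question differ from $G^*$ in $k$ parent sets. The total failure probability is at most $2/p$.

Applying (9) at the $k$ changed nodes gives
$$
\frac nN\{\ell(G)-\ell(G^*)\}=\sum_j\log\frac{\hat q_{j,\mathrm{Pa}_j(G)}}{\hat q_{j,\mathrm{Pa}_j(G^*)}}\le Ck\log p.\qquad∎
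$$

### C.3 Proof of Theorem 2

An $r_1$-connected set $W$ lies in a 1-connected set of size at most $r_1|W|$. Applying (A1) $r_1$ times gives
$$
|B_{r_1}(W)|\le\bar b(|W|+g). \tag{10}
$$
Retain each node independently with probability $1/2$. The $r_1$-connected cluster of a given $v\in W$ equals $W$ with probability $2^{-|B_{r_1}(W)|}$, and these events are disjoint for different $W$. Hence
$$
\#\{r_1\text{-connected sets of size at most }w\}\le p\,2^{\bar b(w+g)}. \tag{11}
$$

Call $v$ *small* if $|B_{r_0+1}(v)|\le m$. Call it *good* if it is small and the data match $G^*$ on $B_{r_0}(v)$. All other nodes are *bad*. A set is *separated* if its nodes have pairwise $T$-distance greater than $2r_0+2$.

*Step 1: small bad nodes are sparse.* Define $\epsilon$ by $2^{\bar b+1}\epsilon^{1/4}=e^{-2/\eta}$, and let $v$ be small. The data on $B_{r_0}(v)$ depend only on the errors at, and the weights into, the ancestors of that ball. These ancestors lie in $B_{r_0+1}(v)$, so there are at most $m$ of them.

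For a fixed DAG, Lebesgue-almost every parameter is faithful [18, Theorem 3.2]. By rescaling, this remains true when the error variances are fixed at one. By (A2), the relevant weights lie in a fixed box with probability at least $1-\epsilon/4$. Within the box, consider the set on which some d-connected partial correlation is below $2\rho$ in absolute value. Its volume tends to zero as $\rho\downarrow0$.

The joint density of the weights is bounded, and there are finitely many DAGs on at most $m$ nodes. We can thus choose $\rho$ so that this set has probability at most $\epsilon/4$ for every small $v$.

Gaussian sample partial correlations of bounded order are uniformly consistent, and $|\hat\rho|\ge\rho$ implies $J\ge\Lambda$. The d-separated triples are handled by (8), since $\zeta\to\infty$. Hence, for large $p$, a small node is bad with probability at most $\epsilon$.

These events are independent on a separated set, because the balls $B_{r_0+1}(v)$ are disjoint. By (11), except with probability
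$$
\sum_{w\ge1}p\,2^{\bar b(w+g)}2^w\epsilon^{(w+g)/4}\le p\sum_{w\ge1}e^{-2(w+g)/\eta}\le1/p,
$$
every separated set of small bad nodes inside an $r_1$-connected set $W$ has size at most $(|W|+g)/4$. From now on we assume this event and that of Lemma 4.

*Step 2: peeling respects the true class away from bad nodes.* Let $V_*$ be the set of nodes all of whose $G^*$-ancestors are good. Nodes removed at the same stage are not neighbors, so we may regard removals as sequential. We claim that, throughout Algorithm 1, $V_*\cap A$ is ancestral in some $\tilde G\sim G^*$.

Initially $\tilde G=G^*$ works, and removing a node outside $V_*$ changes nothing. Note that $\tilde G$ has the same graph $T$ as $G^*$, since $T$ records d-connection given the empty set. For a good node $y$, every $T$-edge within $B_{r_0}(y)$ is a $\Gamma$-edge. Hence
$$
B_2(y)\subseteq\mathcal N(y)\subseteq B_{r_0}(y). \tag{12}
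$$

Suppose that $y\in V_*$ is removed with certificate $H$. The data match both $H$ and $\tilde G$ on $U_y$, so these DAGs have the same d-separations there. Fix a topological order of $G=\tilde G[V_*\cap A]$, and let $Q$ be the set of nodes adjacent to $y$ in $G$. By (12), $U_y$ contains $Q$ and all $G$-ancestors of the children of $y$. Since $P_y$ separates $y$ from the rest of $U_y$, we have $Q\subseteq P_y$.

Let $c$ be a child of $y$ in $G$, and let $w\ne y$ be a parent of $c$. Then $w\in P_y$, for otherwise $y\to c\leftarrow w$ would be open given $P_y$. Consequently no subset of $U_y$ separates $y$ and $w$. Non-adjacent nodes are separated by the parent set of the later one, and both parent sets lie in $U_y$. Thus $w\in Q$.

Conversely, every $x\in Q$ preceding $c$ is a parent of $c$. Otherwise $\mathrm{Pa}_c(G)$ would separate $x$ from $c$, although $x\to y\leftarrow c$ is open in $H$ given that set.

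Lemma 1 now gives $G\sim G^{y,Q}$. Substituting $G^{y,Q}$ for $G$ inside $\tilde G$ preserves acyclicity and the imset, and it makes $(V_*\cap A)\setminus y$ ancestral. This proves the claim.

*Step 3: every core node is within $T$-distance two of a bad node.* Suppose all nodes of $B_2(v)$ are good, and that $v\in A$ at the start of a sweep. Take $\tilde G$ from Step 2. Let $y$ be the last descendant of $v$ in $A$, in a topological order of $\tilde G$. Then $y\in V_*$, so its $\tilde G$-parents lie in $A$. They also lie in $B_2(v)\cap\mathcal N(y)$.

Suppose that no node of $B_2(v)$ is removed in this sweep before the color of $y$ is called. The subgraph of $\tilde G$ induced by the ancestors of $\mathcal N(y)\cap A$ is then a certificate for $y$. Indeed, it lies in $B_{r_0+1}(y)$ and contains no proper descendant of $y$.

Thus every sweep that starts with $v\in A$ removes a node of $B_2(v)$. Since $|B_2(v)|\le m$, the node $v$ is peeled.

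*Step 4: conclusion.* Let $Z$ be connected, and hence $r_0$-connected. Choose a maximal separated set $F$ of bad nodes in $B_2(Z)$, and put $W=(Z\setminus A_0)\cup F$.

By Step 3, every node of $Z$ is within $T$-distance $2r_0+4$ of $W$. Every node of $W$ is within distance two of $Z$. Therefore $W$ is $r_1$-connected and $Z\subseteq B_{r_1}(W)$.

The nodes of $F$ that are not small have disjoint balls $B_{r_0+1}(v)$, each of size greater than $m\ge4\bar b$. By (10), there are at most $(|W|+g)/4$ of them. Step 1 gives the same bound for the small nodes of $F$. Hence $|W|\le|Z\setminus A_0|+(|W|+g)/2$, that is,
$$
|W|+g\le2(|Z\setminus A_0|+g).
$$
Another application of (10) proves the theorem. ∎

### C.4 Proof of Lemma 5

Put $M=m^{m^2}$. A peeled node $y$ has $|\mathcal N(y)|\le m$, and there are $m^2$ stages. From any peeled node, at most $M$ nodes can therefore be reached along paths of peeled nodes on which $\tau$ strictly decreases. The same holds for paths on which it strictly increases.

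Let $D$ be the set of nodes reachable from $\mathcal N(R)\setminus R$ along decreasing paths, starting nodes included. Since $R$ is closed, $D$ consists of peeled nodes and is disjoint from $R$. Also $|D|\le M|\mathcal N(R)|$.

Let $W$ consist of $R$, $D$ and the $G^*$-children of $D$. Then $|W|\le(d+2)M|\mathcal N(R)|$. Obtain $G_0$ from $G^*$ by deleting the edges into $W$ that lie outside $\Gamma$, and give it a topological order of $G^*$.

Each deletion costs less than $\lambda/2$, so
$$
\ell(G_0)\ge\ell(G^*)-K\lambda|W|/2.
$$
Moreover, $G_0$ has no violator. Restoring the deleted parents of a node and then adding any further predecessor gains less than $(K+1)\lambda/2<\Lambda$, by Lemma 4(i).

List $D$ as $y_1,\dots,y_s$ in nondecreasing order of $\tau$, and put $V_i=V\setminus\{y_1,\dots,y_i\}$. By the definition of $D$, we have $\mathcal N(y_i)\cap V_{i-1}=U_{y_i}$. Let $G_i$ be $G_0[V_i]$ with $y_i,\dots,y_1$ appended, each $y$ receiving the parents $P_y$.

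Apply Lemma 2(i) successively to $y_i$ in $G_0[V_{i-1}]$. It shows that $G_0[V_i]$ has no violator and that $\ell(G_i)\ge\ell(G_{i-1})-\lambda/4$. Hence
$$
\ell(G_s)\ge\ell(G^*)-C|W|\log p.
$$

The $G_0$-parents of $R$ lie in $\mathcal N(R)\subseteq R\cup D$. Thus $R$ is ancestral in $G_s$, and $G_s[R]=G^\flat[R]$. Replace this subgraph by $G$. The result is a DAG $\hat G$ that differs from $G^*$ only in the parent sets of nodes in $W$. By Lemma 4(iii),
$$
\ell(G)-\ell(G^\flat[R])=\ell(\hat G)-\ell(G_s)\le C|W|\log p.\qquad∎
$$

### C.5 Proof of Theorem 3

We use the following observation. Fix a vector $\delta$ and a space of classes weighted by $e^\psi$. Consider the classes $\mathcal E$ for which $\mathbf u(\mathcal E)+\delta$ is the imset of a class in the same space. Translation by $\delta$ is injective, so by (1) these classes carry at most a fraction $e^{-\langle\phi,\delta\rangle}$ of the total weight.

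Let $\mathcal E\in\mathcal C(Z)\setminus\Omega(Z)$. Choose a piece $(R,\mathcal F)$ of $\mathcal E$ that is not anchored, and an ordered DAG $G\in\mathcal F$. By the construction in Supplement B.3, replacing $G$ by another $\Gamma$-DAG $\hat G$ on $R$ gives a class in $\mathcal C(Z)$. The imset changes by $\mathbf u(\hat G)-\mathbf u(G)$.

*Case 1: some node $y$ exposed in $R$ is neither a violator nor a parent of one.* We cannot have $G\sim G^{y,P_y}$, since the active set of $G$ would then lie in $R\setminus y$. Lemma 2(ii) gives a replacement that gains at least $\lambda/2\ge(K+4)\log p$.

The changed nodes and their old and new parents all lie in $U_y$. There are therefore at most $p\,4^{m^2}$ possible vectors $\delta$. For large $p$, the classes in this case carry a fraction at most $p^{-3}$.

*Case 2: every node exposed in $R$ is a violator or a parent of one.* Let $k$ be the number of violators. There are at most $(K+1)k$ exposed nodes. From each node of $R\setminus A_0$, a path in $R$ with decreasing $\tau$ leads to an exposed node. Hence
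$$
\theta|\mathcal N(R)|<|R\setminus A_0|\le M(K+1)k.
$$
Give each violator one of its witnesses as an extra parent. The result is a DAG of maximum in-degree at most $K+1$, and $\ell$ increases by at least $k\Lambda$. By Lemma 5,
$$
\psi(G^\flat[R])-\psi(G)\ge k\Lambda-Cd|\mathcal N(R)|\log p-K\lambda|R|\ge(2K+4)|R|\log p,
$$
where the last step holds for $C_*$ large enough.

For $|R|=r$, there are at most $p^{(2K+1)r}$ choices of $R$ and two sparse DAGs on it. The classes in this case thus carry a fraction at most $\sum_{r\ge1}p^{-3r}\le2p^{-3}$.

In both cases the score strictly increases. This proves the assertions about $\Omega(Z)$.

Finally, a class outside $\mathcal C(V)$ has an edge outside $\Gamma$. Deleting it from a member DAG gains more than $\lambda/2$, and there are at most $p^{K+1}$ corresponding vectors $\delta$. Such classes are not modes, and their total posterior probability is at most $p^{-3}$. ∎

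## D Proofs for Section 5

### D.1 Proof of Theorem 4

Work on the event of Theorem 2.

*Condition 1.* Let $Z$ be a component of $A(\xi)\cup A(\xi')$, where $\xi,\xi'\in\Omega$. It is connected and closed.

Consider the sets $\mathcal N(R)$ as $R$ ranges over the supports in one configuration. A node inside a support belongs to exactly one of them. Any other node is peeled, so it belongs to at most $m$ of them. Summing the anchoring inequality over the pieces of $\xi$ and $\xi'$ inside $Z$, and using (10), we get
$$
|Z\setminus A_0|\le2\theta m|\mathcal N(Z)|\le\frac{|Z|+g}{4\bar b}.
$$
Theorem 2 gives $|Z|\le(|Z|+g)/2+2\bar bg$, so $|Z|\le L$. Thus Condition 1 holds. By (11), $|\mathcal B|\le p\,2^{\bar b(L+g)}\le p^{1+C_0\eta}$.

*The smallest stationary probability.* Let $\Sigma$ be the true covariance matrix, and put $s_j=\Sigma_{jj}^{1/2}$. Then $s_j\le1+\sum_{i\in\mathrm{Pa}_j(G^*)}|\beta_{ij}|s_i$, and $\beta_{ij}$ is independent of $s_i$. By (A1), directed paths have at most $b(1+g)$ nodes. Hence
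$$
\mathbb Es_j\le(1+Kb^2)^{b(1+g)},
$$
and $\max_js_j\le p^C$ with probability at least $1-1/p$.

For every DAG $G$ on $V$,
$$
0=\log\det\Sigma\le\sum_j\log\operatorname{Var}(\mathsf X_j\mid\mathsf X_{\mathrm{Pa}_j(G)})\le\sum_j\log\Sigma_{jj}.
$$
By Lemma 4(ii), the scores of any two classes differ by at most $Cnp\log p$. There are at most $p^{Kp}$ classes, so $\log(1/\mu_{\min})\le Cnp\log p$. Part (i) now follows from Theorems 1 and 3.

*Implementation.* Computing $X^\top X$, the screening graph and the peeling takes $O(np^2+p^{K+2})$ operations. Connected sets of size at most $L$ can be listed by adding one node at a time, and (11) bounds their number.

To sample from $\mu_Z$, first draw a $\Gamma$-DAG on $Z$ with probability proportional to $e^\psi$. These weights factorize over parent sets, so an exact draw takes $3^L\operatorname{poly}(L)$ operations [20]. Let $\mathcal F$ be the class of the draw. Compute $|\mathcal F|$ by listing the at most $2^{KL}$ orientations of its skeleton, and find its pieces as in Supplement B.3. If $\mathcal F\in\Omega(Z)$, accept it with probability $1/|\mathcal F|$. Repeat until a draw is accepted.

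The accepted class has law $\mu_Z$. By Theorem 3, each trial succeeds with probability at least $2^{-KL-1}$. Since $L=(4\bar b+1)\eta\log p$, part (ii) follows after enlarging $C_0$. ∎

### D.2 Proof of Corollary 1

For a block $Z$, dynamic programming maximizes $\psi$ over $\mathcal C(Z)$ in $2^L\operatorname{poly}(L)$ operations [16]. By Theorem 3, the result lies in $\Omega(Z)$.

Start from $Z_0=A_0$ and add the peeled nodes one at a time, in nonincreasing order of $\tau$. This gives closed sets $Z_0\subset Z_1\subset\dots\subset V$. Viewed as sets of configurations, $\Omega(Z_i)\subseteq\Omega(Z_{i+1})$. The components of $A_0$ are blocks, so we can compute a maximum-weight configuration in $\Omega(Z_0)$.

Let $\xi$ be optimal in $\Omega(Z_i)$ and let $\xi'$ be optimal in $\Omega(Z_{i+1})$. Consider a component of $A(\xi)\cup A(\xi')$ that does not contain the new node. On this component the weight of $\xi$ is at least that of $\xi'$, for otherwise a swap would improve $\xi$ within $\Omega(Z_i)$.

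An optimum of $\Omega(Z_{i+1})$ is therefore obtained by changing $\xi$ on at most one free block. We find it by optimizing each free block in turn and keeping the best single change. After at most $p$ rounds we have an optimum of $\Omega$, which is a global mode by Theorem 3. ∎

### D.3 Proof of Proposition 2

Consider one of the isolated edges $x\to y$, with weight $\beta$. Then
$$
J(x,y\mid\emptyset)=\tfrac N2\log(1+t^2),\qquad t=\frac{\beta\|X_x\|+z}{\sqrt Q},
$$
where $z\sim\mathrm N(0,1)$, $Q\sim\chi^2_{n-1}$, $\|X_x\|$ and $\beta$ are independent.

Call the edge *tied* if $|J(x,y\mid\emptyset)-\lambda|\le1$. This holds for $t$ in an interval whose location is of order $\sqrt{\lambda/N}$ and whose length is of order $1/\sqrt{N\lambda}$.

With probability bounded away from zero, $|z|\le1$ and $Q,\|X_x\|^2\in[n/2,2n]$. The corresponding interval for $\beta$ then has comparable length and lies in $[0,a]$. Each edge is therefore tied with probability at least a constant times $(n\log p)^{-1/2}$, independently of the others. By the Chernoff bound, with probability tending to one the number $k$ of tied edges is at least a constant times $p/\sqrt{n\log p}$.

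By Lemma 4(i), $\Gamma$ does not join $\{x,y\}$ to any other node. By Theorem 3, neither does a posterior mode $\hat{\mathcal E}$. The $k$ tied edges can thus be inserted or deleted independently in $\hat{\mathcal E}$. This produces distinct classes, and each change lowers the score by at most one. Hence $\pi_n(\hat{\mathcal E})\le(1+e^{-1})^{-k}$. ∎

## References

[1] J. Beck. An algorithmic approach to the Lovász local lemma. I. *Random Structures Algorithms* 2, 1991.

[2] D. M. Chickering. A transformational characterization of equivalent Bayesian network structures. *UAI*, 1995.

[3] D. M. Chickering. Learning Bayesian networks is NP-complete. In *Learning from Data*, Springer, 1996.

[4] R. J. B. Goudie and S. Mukherjee. A Gibbs sampler for learning DAGs. *J. Mach. Learn. Res.* 17, 2016.

[5] M. Jerrum and A. Sinclair. Approximating the permanent. *SIAM J. Comput.* 18, 1989.

[6] M. Kalisch and P. Bühlmann. Estimating high-dimensional directed acyclic graphs with the PC-algorithm. *J. Mach. Learn. Res.* 8, 2007.

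[7] J. T. A. Koster. Marginalizing and conditioning in graphical models. *Bernoulli* 8, 2002.

[8] S. Kumar, P. Sarkar, K. Tian and Y. Zhu. Spike-and-slab posterior sampling in high dimensions. arXiv:2503.02798, 2025.

[9] B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28, 2000.

[10] E. Mokhtarian, S. Akbari, A. Ghassami and N. Kiyavash. A recursive Markov boundary-based approach to causal structure learning. arXiv:2010.04992, 2020.

[11] P. Nandy, A. Hauser and M. H. Maathuis. High-dimensional consistency in score-based and hybrid structure learning. *Ann. Statist.* 46, 2018.

[12] D. Nikzad and M. Koivisto. Generalizing Metropolis-Hastings for DAG sampling. arXiv:2610.30291, 2026.

[13] S. Ordyniak and S. Szeider. Parameterized complexity results for exact Bayesian network structure learning. *J. Artif. Intell. Res.* 46, 2013.

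[14] J. Pearl. *Probabilistic Reasoning in Intelligent Systems*. Morgan Kaufmann, 1988.

[15] O. Reingold and S. Vardi. New techniques and tighter bounds for local computation algorithms. *J. Comput. System Sci.* 82, 2016.

[16] T. Silander and P. Myllymäki. A simple approach for finding the globally optimal Bayesian network structure. *UAI*, 2006.

[17] D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. *J. ACM* 51, 2004.

[18] P. Spirtes, C. Glymour and R. Scheines. *Causation, Prediction, and Search*, 2nd ed. MIT Press, 2000.

[19] M. Studený. *Probabilistic Conditional Independence Structures*. Springer, 2005.

[20] T. Talvitie, A. Vuoksenmaa and M. Koivisto. Exact sampling of directed acyclic graphs from modular distributions. *UAI* 2019, PMLR 115, 965–974.

[21] C. Uhler, G. Raskutti, P. Bühlmann and B. Yu. Geometry of the faithfulness assumption in causal inference. *Ann. Statist.* 41, 2013.

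[22] S. van de Geer and P. Bühlmann. $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. *Ann. Statist.* 41, 2013.

[23] Y. Yang, M. J. Wainwright and M. I. Jordan. On the computational complexity of high-dimensional Bayesian variable selection. *Ann. Statist.* 44, 2016.

[24] Q. Zhou and H. Chang. Complexity analysis of Bayesian learning of high-dimensional DAG models and their equivalence classes. *Ann. Statist.* 51, 2023. arXiv:2101.04084.
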